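\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\pr}{\mathrm{pr}}

\title{Abelian Calabi-Yau fibrations: direct proofs of the N\'eron property and of potential density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A variety over a number field satisfies \emph{potential density} if its rational points become Zariski dense over some finite extension. This is expected whenever the canonical bundle is trivial. It is known for abelian varieties and for elliptic K3 surfaces \cite{HT00, BT00}. In dimension three, Bogomolov, Halle, Pazuki and Tanimoto \cite{BHPT} studied the question for Calabi-Yau threefolds fibered in abelian surfaces. Their first main theorem describes the N\'eron model of such a fibration.

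\begin{theorem}[{\cite[Theorem 1.1]{BHPT}}]\label{thm:A}
Let $X$ be a Calabi-Yau threefold over a field of characteristic zero, and let $f\colon X\to\mathbb P^1$ be an abelian surface fibration with a section. Then the smooth locus of $f$ is the N\'eron model of its generic fiber.
\end{theorem}

We give a direct proof in Section~\ref{sec:neron}. It works in every dimension and over every perfect field (Theorem~\ref{thm:neron}), so it also covers the general form \cite[Theorem 3.7]{BHPT}.

The earlier proofs known to us all begin with N\'eron's existence theorem, and then compare the smooth locus with the model which that theorem supplies. The proof in \cite{BHPT} passes to completed local rings, quotes a result of Halle and Nicaise on Kulikov models, and descends. The shortest argument is that of \cite[Proposition 5.1.8]{HN18}, where volume forms show that the comparison map is an open immersion and lifting of points shows that it is onto. Koll\'ar \cite[Corollary 2]{Kol25} treats more general bases and singular minimal models, by first making the identity component of the N\'eron model act. The existence theorem is by far the deepest part of the volume form argument: its standard proof needs the smoothening process and the construction of a group scheme from a birational group law \cite[Chapters 3--6]{BLR}.

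Our proof checks the mapping property by hand, and the existence of the N\'eron model comes out as a consequence. It needs only the valuative criterion, the Jacobian criterion and basic facts on regular local rings. Given a map $u$ to the generic fiber, we consider
\[
F(y,y',x)=x+u(y)-u(y').
\]
Translations preserve a volume form, so $F$ is defined in codimension one on the diagonal $y=y'$. By Krull's principal ideal theorem it is then defined on the whole diagonal. Finally, $u(y)=F(y,c,u(c))$, where $c$ runs over a curve, and on a curve $u$ extends by properness.

Two ingredients here are classical. Invariant volume forms are used in the same spirit in \cite[\S4.3]{BLR} and \cite{HN18}. Intersecting a polar divisor with the diagonal is the idea behind Weil's extension theorem \cite[Theorem 4.4/1]{BLR}. That theorem concerns the difference $u(y)-u(y')$ and requires the target to be a group scheme already. The point of this note is that one can let the difference act on $X$ instead, and then no group law on a model is needed.

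In Section~\ref{sec:density} we turn to the second theorem of \cite{BHPT}.

\begin{theorem}[{\cite[Theorem 1.2]{BHPT}}]\label{thm:B}
Let $X$ be a Calabi-Yau threefold over a number field, and let $f\colon X\to\mathbb P^1$ be an abelian surface fibration with a section. Let $D$ be an effective movable divisor on $X$ which is not big, and assume that $f$ does not factor birationally through the Iitaka fibration of $D$. Then $X$ satisfies potential density.
\end{theorem}

The original proof runs a minimal model program and applies log abundance. We replace both by a short count of sections, modeled on the proof of Iitaka's fibration theorem \cite[Theorem 2.1.33]{Laz}. The arithmetic step, which takes multiples of a subvariety through a well chosen point, follows Hassett and Tschinkel \cite[\S\S3, 5]{HT00} and \cite{BHPT}.

\begin{remark}
When the fibers of the Iitaka fibration are birational to K3 surfaces, it is argued in \cite{BHPT} that these are elliptic, because $f$ cuts out a pencil on them. That pencil may acquire base points on the minimal model, and we do not see how to exclude this. We therefore treat non-elliptic K3 fibers as a separate case.
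\end{remark}

\section{Generalities}

\subsection{Calabi-Yau threefolds}

A variety is an integral separated scheme of finite type over a field. A \emph{Calabi-Yau threefold} is a smooth projective geometrically connected threefold $X$ with $\omega_X\cong\cO_X$ and $h^1(\cO_X)=0$. A nonzero divisor $D$ is \emph{movable} if the linear system of some positive multiple of $D$ is nonempty and has no fixed component. We use this only through the inequality $\kappa(D)\geq1$ for the Iitaka dimension.\footnote{If one asks only that the effective divisor $D\neq0$ have its class in the closed movable cone, the inequality still holds, since $D$ becomes semiample after flops by the threefold minimal model program and log abundance \cite{KMM}. Under that convention, this is the only use of those results.}

\subsection{Rational maps}

We say that a rational map is \emph{defined} at a point if it extends to a morphism near that point. Points are scheme-theoretic, and the codimension of a point is the dimension of its local ring. The next lemma is Weil's argument with the group removed.

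\begin{lemma}\label{lem:purity}
Let $V$ be a smooth scheme over a field, $\Delta\subset V$ a smooth closed subvariety, and $X$ a variety. Let $F\colon V\dashrightarrow X$ be a rational map and $q\colon\Delta\to X$ a morphism. Suppose that $F$ is defined, and agrees with $q$, at all points of codimension at most one in $\Delta$. Then $F$ is defined at all points of $\Delta$.
\end{lemma}

\begin{proof}
We may assume that $V$ is connected. Fix $p\in\Delta$ and an affine open neighborhood $U$ of $q(p)$. For $h\in\cO(U)$, the composite $h\circ F$ is a rational function on $V$, because $F$ sends the generic point of $\Delta$ into $U$. Since $\cO(U)$ is finitely generated, it suffices to show that each such function is regular at $p$.

If $h\circ F$ is not regular at $p$, its polar divisor passes through $p$. This divisor is locally given by one equation. By Krull's principal ideal theorem, it contains a point $\delta$ of codimension at most one in $\Delta$ which specializes to $p$. But $F$ is defined at $\delta$ and $F(\delta)=q(\delta)\in U$. So $h\circ F$ is regular at $\delta$, a contradiction.
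\end{proof}

\subsection{Abelian varieties and K3 surfaces}

The following results are used only in Section~\ref{sec:density}. A variety over $\Qbar$ is said to satisfy potential density if one, or equivalently every, model of it over a number field does. This is a birational property.

\begin{theorem}[{\cite[Proposition 3.1]{HT00}}]\label{thm:HT}
Every abelian variety over $\Qbar$ has a $\Qbar$-point which generates a Zariski dense subgroup. In particular, it satisfies potential density.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{BT00}}]\label{thm:BT}
A K3 surface over $\Qbar$ which is elliptic, that is, has a fibration in curves of genus one, satisfies potential density.
\end{theorem}

\begin{theorem}[{Bogomolov--Mumford, Mori--Mukai; see \cite[Theorem 4.1]{HT00}}]\label{thm:MM}
A projective K3 surface over an algebraically closed field of characteristic zero is dominated by a one-parameter family of curves of genus one, whose general member maps birationally onto its image.
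\end{theorem}

\section{N\'eron models of abelian Calabi-Yau varieties}\label{sec:neron}

Throughout this section $k$ is a perfect field, $S$ is a smooth curve over $k$ with function field $K$, and
\[
f\colon X\to S
\]
is a proper morphism from a smooth $k$-variety with $\omega_X\cong\cO_X$. The generic fiber $A=X_K$ is assumed to be an abelian variety. We write $g=\dim A$, and $\mathcal A\subset X$ for the open set where $f$ is smooth.

\subsection{N\'eron models}

\begin{defn}
A \emph{N\'eron model} of $A$ is a smooth separated $S$-scheme $\mathcal N$ of finite type, with generic fiber $A$, such that for every smooth $S$-scheme $Y$, every $K$-morphism $u\colon Y_K\to A$ extends uniquely to an $S$-morphism $Y\to\mathcal N$.
\end{defn}

Applying this property to the addition, the inverse and the origin of $A$ makes $\mathcal N$ a group scheme. So only the mapping property has to be checked for $\mathcal A$.

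Fix $Y$ and $u$. Extensions of $u$ are unique, since $Y_K$ is dense in the reduced scheme $Y$ and $X$ is separated. Their existence is therefore a local question on $Y$. We assume from now on that $Y$ is affine and irreducible, and that $\omega_{Y/S}$ is trivial.

\subsection{Translations}

Put $W=Y\times_SX$. It is smooth over $X$, hence over $k$. It is integral, being flat over $S$ with integral generic fiber $Y_K\times_KA$. On this generic fiber we have the mutually inverse automorphisms
\[
\varphi_\pm(y,x)=(y,\,x\pm u(y)),
\]
which we regard as birational self-maps of $W$ over $Y$.

\begin{lemma}\label{lem:translation}
Let $w\in W$ have codimension at most one. Then $\varphi_-$ is defined at $w$, and $\varphi_+$ is defined at $\varphi_-(w)$.
\end{lemma}

\begin{proof}
Since $W$ is normal and proper over $Y$, both maps are defined at all points of codimension at most one. It is thus enough to show that $\varphi_-$ is \'etale wherever it is defined, as \'etale maps preserve the codimension of points.

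The bundle $\omega_W\cong\pr_Y^*\omega_{Y/S}\otimes\pr_X^*\omega_X$ is trivial. Let $\theta$ be a nowhere vanishing section. Its restriction to $W_K$ lies in
\[
H^0(W_K,\omega_W)=H^0(Y_K,\omega_Y)\otimes_KH^0(A,\Omega^g_{A/K}).
\]
Global forms on $A$ are invariant under translation, so $\varphi_-^*\theta=\theta$ on $W_K$, and hence on the whole domain of $\varphi_-$. The Jacobian determinant of $\varphi_-$ therefore vanishes nowhere.
\end{proof}

\subsection{The diagonal}

Put $V=Y\times_SY\times_SX$, which is again smooth over $k$. Let $\Delta\subset V$ be the image of the closed immersion $W\to V$, $(y,x)\mapsto(y,y,x)$.

\begin{prop}\label{prop:diagonal}
The rational map $F\colon V\dashrightarrow X$ given on the generic fiber by
\[
F(y,y',x)=x+u(y)-u(y')
\]
is defined at every point of $\Delta$.
\end{prop}

\begin{proof}
Write $F=\pr_X\circ\varphi_+\circ\rho$, where
\[
\rho\colon V\dashrightarrow W,\qquad \rho(y,y',x)=\bigl(y,\ \pr_X\varphi_-(y',x)\bigr).
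\]
Identify $\Delta$ with $W$. If $\varphi_-$ is defined at $w\in\Delta$, then so is $\rho$, and $\rho(w)=\varphi_-(w)$. By Lemma~\ref{lem:translation}, $F$ is therefore defined at all points of codimension at most one in $\Delta$. It agrees with $\pr_X$ on $\Delta_K$, hence at all points of $\Delta$ where it is defined. Now apply Lemma~\ref{lem:purity} with $q=\pr_X$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:neron}
The smooth locus $\mathcal A$ of $f$ is a N\'eron model of $A$.
\end{theorem}

\begin{proof}
We first show that $u\colon Y\dashrightarrow X$ is defined at every closed point $y_0\in Y$. Lift a regular system of parameters of the fiber of $Y\to S$ at $y_0$ to functions near $y_0$. As $k$ is perfect, their common zero locus is, near $y_0$, a curve $C\subset Y$ which is \'etale over $S$. By properness, $u|_{C_K}$ extends to an $S$-morphism $v\colon C\to X$. The morphism
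\[
j\colon Y\times_SC\to V,\qquad j(y,c)=(y,c,v(c)),
\]
sends the diagonal point $z=(y_0,y_0)$ into $\Delta$. By Proposition~\ref{prop:diagonal}, $F\circ j$ is a morphism near $z$. On the generic fiber,
\[
F(j(y,c))=u(c)+u(y)-u(c)=u(y).
\]
Thus $u\circ\pr_Y$ is defined at $z$. Since $\pr_Y\colon Y\times_SC\to Y$ is \'etale, $\cO_{Y\times_SC,z}$ is faithfully flat over $\cO_{Y,y_0}$. So a rational function on $Y$ is regular at $y_0$ as soon as its pullback is regular at $z$. Apply this to $h\circ u$, where $h$ runs over the coordinate ring of an affine neighborhood of $F(j(z))$. It follows that $u$ is defined at $y_0$.

We have extended $u$ to an $S$-morphism $Y\to X$, and it remains to see that its image lies in $\mathcal A$. Let $dt$ be a local generator of $\Omega_{S/k}$. The form $u^*f^*dt$ vanishes nowhere, because $f\circ u\colon Y\to S$ is smooth. Hence $f^*dt$ does not vanish at any point of $u(Y)$, and $f$ is smooth at these points by the Jacobian criterion.
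\end{proof}

Theorem~\ref{thm:A} is the case $S=\mathbb P^1$, $g=2$.

\section{Potential density on Calabi-Yau threefolds}\label{sec:density}

Let $X$, $f$ and $D$ be as in Theorem~\ref{thm:B}. We extend scalars to $\Qbar$, which does not affect the hypotheses. The first step reduces the theorem to finding a suitable covering family.

\begin{lemma}\label{lem:cover}
Let $M\to T$ be a dominant morphism of varieties over $\Qbar$, and let $e\colon M\dashrightarrow X$ be a dominant rational map. Suppose that for general $\tau\in T(\Qbar)$ the fiber $M_\tau$ is a variety which satisfies potential density and on which $f\circ e$ is not constant. Then $X$ satisfies potential density.
\end{lemma}

\begin{proof}
Let $U\subset\mathbb P^1$ be a dense open set over which $X_U$ is an abelian scheme. After shrinking $M$, we may assume that $e$ is a morphism to $X_U$ and that the hypotheses hold for every nonempty fiber $M_\tau$. The image of $e$ contains a dense open set $X^\circ$. Choose a closed fiber $X_t$ which meets $X^\circ$, and by Theorem~\ref{thm:HT} a point $P\in X_t(\Qbar)$ which generates a dense subgroup. Some nonzero multiple of $P$ lies in $X^\circ$, and it still generates a dense subgroup because $X_t$ is connected. So we may assume that $P\in e(M_\tau)$ for some $\tau\in T(\Qbar)$.

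Let $Z\subset X_U$ be the closure of the union of the sets $[n]\,e(M_\tau)$, $n\in\mathbb Z$, where $[n]$ is multiplication by $n$. Each of these sets is irreducible and dominates $U$, so every irreducible component of $Z$ dominates $U$. Moreover $Z$ contains all multiples of $P$, and hence the prime divisor $X_t$. A component of $Z$ which contains $X_t$ contains it strictly. Therefore $Z=X_U$.

Finally, choose a number field $k'$ over which the abelian scheme $X_U$, the variety $M_\tau$ and the map $e|_{M_\tau}$ are defined, and such that $M_\tau(k')$ is dense. The maps $[n]\circ e$ send $k'$-points to $k'$-points, so $X_U(k')$ is dense in $Z=X_U$.
\end{proof}

We now recall the construction of the Iitaka fibration. Choose $m$ such that the map given by $|mD|$ has image of dimension $\kappa(D)$. Let $\mu\colon X'\to X$ be a resolution of its indeterminacy, with $X'$ smooth and projective, and let $\pi\colon X'\to B$ be the Stein factorization of the resulting morphism. The hyperplane class pulls back to an ample divisor $H$ on $B$, and $m\mu^*D-\pi^*H$ is linearly equivalent to an effective divisor. Moreover:
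\begin{equation}\label{eq:ratio}
\text{the ratio of two nonzero sections of any multiple of $D$ lies in $\Qbar(B)$.}
\end{equation}
Indeed, such a ratio is algebraic over $\Qbar(B)$ by the choice of $m$, and $\Qbar(B)$ is algebraically closed in $\Qbar(X)$. Let $G$ be the geometric generic fiber of $\pi$. It is smooth and connected, of dimension $3-\kappa(D)\in\{1,2\}$.

\begin{lemma}\label{lem:iitaka}
We have $h^0(G,nK_G)=1$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Since $K_X$ is trivial, $K_{X'}\sim E$ with $E$ effective and $\mu$-exceptional. The number $h^0(G,nK_G)$ is the rank of $\pi_*\cO(nE)$, so it is at least one. Suppose that it is larger. For $r\gg0$ the sheaf $\pi_*\cO(nE)\otimes\cO(rH)$ is globally generated, so $nE+r\pi^*H$ has two sections whose ratio is not in $\Qbar(B)$. But
\[
H^0(X',nE+r\pi^*H)\subset H^0(X',nE+rm\mu^*D)=H^0(X,rmD),
\]
where the inclusion is multiplication by a fixed section and the equality holds because $E$ is exceptional. This contradicts \eqref{eq:ratio}.
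\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By hypothesis, $f\circ\mu$ is not constant on $G$. By Lemma~\ref{lem:iitaka} and the classification of surfaces, $G$ is a curve of genus one, or is birational to an abelian surface or to a K3 surface.

Suppose first that $G$ is a curve of genus one, or is birational to an abelian surface or to an elliptic K3 surface. The same is then true of the general closed fiber of $\pi$, which satisfies potential density by Theorem~\ref{thm:HT} or~\ref{thm:BT}. Lemma~\ref{lem:cover} applies with $M=X'$, $T=B$ and $e=\mu$.

Suppose now that the minimal model $G_0$ of $G$ is a K3 surface which is not elliptic. By Theorem~\ref{thm:MM}, $G$ is dominated by a family of curves of genus one, whose general member maps birationally onto its image. We claim that $f\circ\mu$ is not constant on the general member. Otherwise these members are components of general fibers of $f\circ\mu\colon G\to\mathbb P^1$, so the Stein factorization of this morphism is a fibration of $G$ in curves $\Gamma$ of genus one. Adjunction gives $K_G\cdot\Gamma=0$. The effective canonical divisor of $G$ has as its support the whole exceptional locus of $G\to G_0$, so this locus lies in fibers. The fibration therefore descends to $G_0$, a contradiction.

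The family of curves and its map to $G$ are defined over a finite extension of $\Qbar(B)$. Spreading them out over $\Qbar$, we get a family $M\to T$ of curves of genus one and a dominant map $e\colon M\dashrightarrow X$, with $f\circ e$ not constant on the general fiber. These curves satisfy potential density by Theorem~\ref{thm:HT}, and Lemma~\ref{lem:cover} applies again.
\end{proof}

\begin{thebibliography}{KMM94}

\bibitem[BHPT16]{BHPT}
F.~Bogomolov, L.~H. Halle, F.~Pazuki, and S.~Tanimoto.
\newblock Abelian Calabi-Yau threefolds: N\'eron models and rational points.
\newblock arXiv:1610.02541, 2016.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud.
\newblock {\em N\'eron models}.
\newblock Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~21. Springer-Verlag, Berlin, 1990.

\bibitem[BT00]{BT00}
F.~A. Bogomolov and Yu. Tschinkel.
\newblock Density of rational points on elliptic K3 surfaces.
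\newblock {\em Asian J. Math.}, 4(2):351--368, 2000.

\bibitem[HN18]{HN18}
L.~H. Halle and J.~Nicaise.
\newblock Motivic zeta functions of degenerating Calabi-Yau varieties.
\newblock {\em Math. Ann.}, 370:1277--1320, 2018. arXiv:1701.09155.

\bibitem[HT00]{HT00}
B.~Hassett and Yu. Tschinkel.
\newblock Abelian fibrations and rational points on symmetric products.
\newblock {\em Internat. J. Math.}, 11(9):1163--1176, 2000. Numbering as in arXiv:math/9909074.

\bibitem[KMM94]{KMM}
S.~Keel, K.~Matsuki, and J.~McKernan.
\newblock Log abundance theorem for threefolds.
\newblock {\em Duke Math. J.}, 75(1):99--119, 1994.

\bibitem[Kol25]{Kol25}
J.~Koll\'ar.
\newblock N\'eron models, minimal models, and birational group actions.
\newblock arXiv:2502.13800, 2025.

\bibitem[Laz04]{Laz}
R.~Lazarsfeld.
\newblock {\em Positivity in algebraic geometry I}.
\newblock Ergebnisse der Mathematik und ihrer Grenzgebiete (3), vol.~48. Springer-Verlag, Berlin, 2004.

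\end{thebibliography}

\end{document}
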